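\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[a4paper]{geometry}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Norm}[1]{\Bigl\lVert#1\Bigr\rVert}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\Sch}{\mathbf{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\wh}{\widehat}
\newcommand{\1}{\mathbf{1}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}

\begin{document}
\title{Hankel--Schur multipliers and Fourier multipliers}
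\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Pisier, a Hankel matrix is a Schur multiplier of the trace class
$\Sch_1$ exactly when its entries form a Fourier multiplier of $H^1(\Sch_1)$.
We determine the exponents $p$ for which this holds in the Schatten class
$\Sch_p$. It holds for all $0<p<1$; the proof rests on a decomposition of
functions in $H^p(\Sch_p)$ into analytic functions of rank one. It fails for all
$1<p<\infty$ except $p=2$. In fact, a single Hankel matrix is a completely
bounded Schur multiplier of all these classes, while its entries do not form a
Fourier multiplier of $H^r$ for any $r\neq2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Two kinds of multipliers}
A bounded sequence $\alpha=\{\alpha(j)\}_{j\geq0}$ acts both on matrices and on
power series. The Hankel matrix $H(\alpha)=\{\alpha(j+k)\}_{j,k\geq0}$ defines
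the \emph{Schur multiplier}
$$
X\mapsto H(\alpha)\star X=\{\alpha(j+k)X_{jk}\}_{j,k\geq0}.
$$
Its norm on $\Sch_p$, $0<p<\infty$, is denoted by $\norm{H(\alpha)}_{\fM_p}$.
Allowing the entries $X_{jk}$ to be matrices of arbitrary size gives the
\emph{completely bounded} norm $\norm{H(\alpha)}_{\fM_p^\cb}$.
The same sequence defines the \emph{Fourier multiplier}
$$
T_\alpha f(z)=\sum_{j\geq0}\alpha(j)\wh f(j)z^j .
$$
We consider it on the Hardy space $H^p$ and on $H^p(\Sch_p)$, the closure in
$L^p(\bbT;\Sch_p)$ of the analytic polynomials whose coefficients are finite
matrices. Testing $T_\alpha$ on $f(z)=\{z^{j+k}X_{jk}\}$, one finds that
\begin{equation}
\norm{H(\alpha)}_{\fM_p}\leq\norm{H(\alpha)}_{\fM_p^\cb}
\leq\norm{T_\alpha}_{H^p(\Sch_p)},\quad 0<p<\infty.
\label{a1}
\end{equation}

\subsection{Transference}
The subject of this paper is the converse of \eqref{a1}. For $p=2$ all three
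norms equal $\sup\abs{\alpha(j)}$. For $p=1$, Peller \cite{Pe1} showed that
Hankel--Schur multipliers act on $H^1$, and Pisier \cite[Theorem 6.2]{Pi}
identified them with the multipliers of $H^1(\Sch_1)$. We settle all remaining
finite exponents.

\begin{theorem}\label{thm.a1}
Let $0<p<1$. Then $H(\alpha)$ is a Schur multiplier of $\Sch_p$ if and only if
$T_\alpha$ is bounded on $H^p(\Sch_p)$. More precisely,
$$
\norm{H(\alpha)}_{\fM_p}\leq\norm{T_\alpha}_{H^p(\Sch_p)}
\leq C_p\norm{H(\alpha)}_{\fM_p}.
$$
\end{theorem}

The proof requires the following analytic substitute for the Schmidt expansion.

\begin{theorem}\label{thm.a2}
Let $0<p<1$. Every $f\in H^p(\Sch_p)$ can be written as $f=\sum_i g_ih_i$, where
the $g_i$ are columns and the $h_i$ are rows of bounded analytic functions, and
$$
\sum_i\norm{g_ih_i}_{H^p(\Sch_p)}^p\leq C_p\norm{f}_{H^p(\Sch_p)}^p .
$$
\end{theorem}

Above $p=1$ the converse of \eqref{a1} fails. It cannot be rescued by passing to
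scalar functions or by moving the exponent towards $2$.

\begin{theorem}\label{thm.a3}
There are a real sequence $\alpha$ and a function $f$ in the disc algebra such
that
$$
\norm{H(\alpha)}_{\fM_p^\cb}\leq C\Bigl(\frac{p^2}{p-1}\Bigr)^2
\quad\text{for all }1<p<\infty,
$$
but $T_\alpha f\notin H^r$ for every $r>2$. The multiplier $T_\alpha$ is
unbounded on $H^r$ for all $0<r\leq\infty$, $r\neq2$.
\end{theorem}

\begin{corollary}
Let $0<p<\infty$. The completely bounded Hankel--Schur multipliers of $\Sch_p$
coincide with the Fourier multipliers of $H^p(\Sch_p)$ if and only if $p\leq1$
or $p=2$.
\end{corollary}

For finite sequences the failure is only doubly logarithmic.

\begin{theorem}\label{thm.a4}
Let $\alpha$ be supported in $[0,N]$, $N\geq16$.
\begin{enumerate}[\rm (i)]
\item For $1<p<\infty$ one has
$\norm{T_\alpha}_{H^p}\leq C_p(\log\log N)^{1/2}\norm{H(\alpha)}_{\fM_p}$.
\item Let $2<r<\infty$. If $\beta>\frac12-\frac1r$, then for all sufficiently
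large $p$,
$$
\norm{T_\alpha}_{H^r}\leq C_{p,r}(\log\log N)^{\beta}\norm{H(\alpha)}_{\fM_p}.
$$
If $\beta<\frac12-\frac1r$, there is no such estimate for any $1<p<\infty$, even
with the completely bounded norm on the right.
\end{enumerate}
\end{theorem}

The best exponent in (i) therefore lies between $\abs{\frac12-\frac1p}$ and
$\frac12$; we do not determine it.

\subsection{Earlier work}
Our starting point was the paper \cite{MP} of Miheisi and Pushnitski. They
proved that restricting a Hankel kernel to the integers preserves $\Sch_p$
precisely when $p\leq1$, and drew attention to an unexplained analogy with the
restriction theory of Fourier multipliers. The results above show that, for
multipliers, the analogy is an equivalence when $p\leq1$ and breaks down beyond
the same threshold. Section~\ref{sec.g} gives the corresponding statements for
integral kernels.

The problem of describing the Hankel--Schur multipliers of $\Sch_p$ for $p<1$
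was taken up by Aleksandrov and Peller \cite{AP1}. They obtained necessary
conditions, sufficient conditions, and a criterion for lacunary sequences, and
later proved that Schur multipliers in this range are automatically completely
bounded \cite{AP2}. Theorem~\ref{thm.a1} is a criterion for arbitrary sequences.
It is of the same kind as Pisier's, and is not a description by smoothness of
the symbol. For $p=1$, Theorem~\ref{thm.a2} follows from Sarason's factorisation
theorem \cite{Sa}.

For $1<p<\infty$, Hankel--Schur multipliers and their relation to Fourier
multipliers were studied by Harcharras \cite{Ha}. Neuwirth and Ricard \cite{NR}
proved that the analogue of the second inequality in \eqref{a1} is an equality
for Toeplitz matrices, and more generally on amenable discrete groups. Such
transference was recently disproved on free groups by Gonz\'alez-P\'erez, Parcet,
P\'erez Garc\'ia and Wang \cite{GPPW}, using radial multipliers on trees; see
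also \cite{Ar}. By Theorem~\ref{thm.a3}, it already fails on the commutative
semigroup $\bbZ_+$. Together with \cite{NR}, the theorem also rules out a Nehari
theorem for Schur multipliers: no Toeplitz matrix extending our sequence
$\alpha$ is a Schur multiplier of $\Sch_r$, $1\leq r<\infty$, $r\neq2$.

\section{Preliminaries}

Constants $C$ and $c$ may depend on the exponents and on fixed cut-off
functions. They never depend on the sizes of matrices. Tori carry normalised
Lebesgue measure, and $e(x)=e^{2\pi ix}$.

\subsection{Schatten classes and analytic matrix functions}
For $p\leq1$ the functional $\norm{\cdot}_{\Sch_p}^p$ is subadditive. If $A$ has
rank at most $k$ and $p\leq q$, then
$\norm{A}_{\Sch_p}\leq k^{1/p-1/q}\norm{A}_{\Sch_q}$.
For a matrix function on $\bbT$ we put
$$
\norm{f}_{p,q}^p=\int_\bbT\norm{f(z)}_{\Sch_q}^p,\qquad
\norm{f}_p=\norm{f}_{p,p}.
$$
Taylor coefficients are continuous functionals on $H^p$. Hence, if a series
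$f=\sum_i f_i$ of $n\times n$ analytic functions converges coefficientwise, then
\begin{equation}
\norm{T_\alpha f}_p^p\leq\sum_i\norm{T_\alpha f_i}_p^p,\quad p\leq1.
\label{b1}
\end{equation}
We shall use two classical results.

\begin{proposition}[\cite{WM}]\label{prp.b1}
Let $W$ be a positive definite matrix function on $\bbT$ with $W$ and $W^{-1}$
bounded. Then $W=c^*c$, where $c$ and $c^{-1}$ are bounded and analytic.
\end{proposition}

\begin{proposition}[{\cite{Co}, \cite[Chapter III]{St}}]\label{prp.b2}
Let $0<p<1$ and let $\nu>1/p$ be an integer. Every $\Phi$ in the Hardy space
$H^p$ of the upper half-plane is a distributional sum $\sum_ic_ia_i$ with
$\sum_i\abs{c_i}^p\leq C\norm{\Phi}_{L^p(\bbR)}^p$. Here $a_i$ is supported in
an interval $I_i$, satisfies $\abs{a_i}\leq\abs{I_i}^{-1/p}$, and has vanishing
moments of orders $0,\dots,\nu$.
\end{proposition}

\subsection{Elementary Schur multipliers}\label{sec.b2}
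Let $1<p<\infty$. The norm of $\fM_p^\cb$ is defined as above for any matrix. It
is submultiplicative under entrywise products, and is unchanged by transposition
and by repetition of rows or columns. The following matrices have norm at most
one: a function of the row alone, or of the column alone, bounded by one; and
$\1[x(j)=y(k)]$, for arbitrary maps $x$ and $y$.

By Macaev's theorem \cite{GK}, block triangular truncation has norm at most
$\kappa_p=Cp^2/(p-1)$ on $\Sch_p$. Call a matrix an \emph{interval matrix} if,
for some linear order of the columns, each row is the indicator of an interval.
Such a matrix is the difference of two triangular truncations, so its norm in
$\fM_p^\cb$ is at most $2\kappa_p$.

\section{Decomposition into functions of rank one}\label{sec.c}

Here we prove Theorem~\ref{thm.a2}. Each element of $H^p(\Sch_p)$ is the sum of
a rapidly convergent series of matrix polynomials. So it is enough to consider
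bounded analytic $n\times n$ functions $f$. Let $\norm{f}_*^p$ be the infimum of
$\sum_i\norm{g_ih_i}_p^p$ over all representations of $f$ as in the theorem.
This functional is countably subadditive for series converging in
$\norm{\cdot}_p$.

\subsection{Functions of finite width}
We say that $f$ has \emph{width} at most $k$ if $f=gh$, where $g$ and $h$ are
bounded analytic functions of sizes $n\times k$ and $k\times n$. Width is
subadditive.

\begin{lemma}\label{lma.c1}
If $f$ has width at most $k$, then $\norm{f}_*\leq k^{1/p-1}\norm{f}_{p,1}$.
\end{lemma}

\begin{proof}
Put $A=g^*g+\varepsilon$, $B=hh^*+\varepsilon$ and
$W=B^{-1/2}(B^{1/2}AB^{1/2})^{1/2}B^{-1/2}$. Then $WBW=A$, and so
$$
\operatorname{Tr}(AW^{-1})=\operatorname{Tr}(WB)=\norm{A^{1/2}B^{1/2}}_{\Sch_1}.
$$
As $\varepsilon\to0$, this function tends to $\norm{f(z)}_{\Sch_1}$ uniformly.
Write $W=c^*c$ by Proposition~\ref{prp.b1}. Let $g_i$ be the columns of
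$gc^{-1}$ and $h_i$ the rows of $ch$. Then $f=\sum_{i=1}^kg_ih_i$, and pointwise
$$
\sum_i\abs{g_i}\abs{h_i}\leq\norm{gc^{-1}}_{\Sch_2}\norm{ch}_{\Sch_2}
\leq\norm{A^{1/2}B^{1/2}}_{\Sch_1}.
$$
Now apply H\"older's inequality to these $k$ terms and integrate.
\end{proof}

\subsection{Approximation by functions of small width}
Truncating the Schmidt expansion of $f(z)$ destroys analyticity. Instead, we
factorise $f$ and place a constant random matrix of small rank between the
factors. This is a variant of Maurey's empirical method. Let
$\xi_1,\xi_2,\dots$ be independent columns, uniformly distributed in
$\{-1,1\}^n$, and set
$$
\Pi_m=2^{-m}\sum_{i=1}^{2^m}\xi_i\xi_i^*,\quad m\geq0.
$$

\begin{lemma}\label{lma.c2}
Let $0<a<b\leq1$ and $\delta:=1/a-1/b<1/2$. For all $n\times n$ matrices $x,y$,
$$
\sum_{m\geq0}2^{m\delta a}\,\bbE\norm{x(I-\Pi_m)y}_{\Sch_b}^a
\leq C\norm{x}_{\Sch_{2a}}^a\norm{y}_{\Sch_{2a}}^a .
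$$
\end{lemma}

\begin{proof}
We have $\bbE\xi_1\xi_1^*=I$ and $\bbE\abs{x\xi_1}^4\leq3\norm{x}_{\Sch_2}^4$.
Independence and the Cauchy--Schwarz inequality give, for any $x$ and $y$,
\begin{align}
\bbE\norm{x(I-\Pi_m)y}_{\Sch_2}
&\leq\sqrt3\,2^{-m/2}\norm{x}_{\Sch_2}\norm{y}_{\Sch_2},\label{c1}\\
\bbE\norm{x(I-\Pi_m)y}_{\Sch_1}
&\leq2\norm{x}_{\Sch_2}\norm{y}_{\Sch_2}.\label{c2}
\end{align}
Normalise $x$ and $y$ in $\Sch_{2a}$. Write $x=\sum_{i\geq0}x_i$, where $x_i$
collects the terms of the Schmidt expansion numbered $2^i,\dots,2^{i+1}-1$, and
split $y$ in the same way. With $s_j$ denoting singular values, put
$$
\sigma_i=2^{i/(2a)}\bigl(s_{2^i}(x)+s_{2^i}(y)\bigr),\qquad
\lambda=\tfrac1{2a}-\tfrac12>0.
$$
Then $\sum_i\sigma_i^{2a}\leq C$, and $x_i$, $y_i$ have Hilbert--Schmidt norms
at most $2^{-i\lambda}\sigma_i$.

The matrix $Z=x_i(I-\Pi_m)y_l$ has rank at most $2^d$, where $d=\min(i,l)$.
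Moreover,
$$
\norm{x_i}_{\Sch_2}\norm{y_l}_{\Sch_2}
\leq2^{d(1-1/a)}2^{-\lambda\abs{i-l}}\sigma_i\sigma_l .
$$
Using \eqref{c1} for $m\geq d$ and \eqref{c2} for $m<d$, we obtain
$$
2^{m\delta}\,\bbE\norm{Z}_{\Sch_b}\leq
C2^{-\lambda\abs{i-l}}\sigma_i\sigma_l\times
\begin{cases}
2^{-(m-d)(1/2-\delta)},& m\geq d,\\
2^{-(d-m)\delta},& m<d.
\end{cases}
$$
The functional $\norm{\cdot}_{\Sch_b}^a$ is subadditive. By Jensen's inequality,
the sum in the lemma is therefore at most
$C\sum_{i,l}2^{-\lambda a\abs{i-l}}\sigma_i^a\sigma_l^a
\leq C\sum_i\sigma_i^{2a}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.a2}}
Let $a$, $b$, $\delta$ be as in Lemma~\ref{lma.c2}, with $a\geq p$, and let
$f\neq0$. Choose $y$ by Proposition~\ref{prp.b1} so that
$y^*y=\abs{f}+\varepsilon$, and put $x=fy^{-1}$. Then
$$
\norm{x(z)}_{\Sch_{2a}}\norm{y(z)}_{\Sch_{2a}}
\leq\bigl\lVert\abs{f(z)}+\varepsilon\bigr\rVert_{\Sch_a}.
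$$
Fix $\varepsilon$ so small that the $L^p$ norm of the right side is at most
$2\norm{f}_{p,a}$. The function $f_m=x\Pi_my$ has width at most $2^m$. For each
$m$, select a value of $\Pi_m$ for which $\norm{f-f_m}_{p,b}^p$ does not exceed
its expectation. Lemma~\ref{lma.c2}, applied at each $z$, and Jensen's
inequality give
\begin{equation}
\norm{f-f_m}_{p,b}\leq C2^{-m\delta}\norm{f}_{p,a}.
\label{c3}
\end{equation}
When $a=p$, integrating the lemma gives the stronger bound
\begin{equation}
\sum_{m\geq0}2^{m\delta p}\norm{f-f_m}_{p,b}^p\leq C\norm{f}_p^p .
\label{c4}
\end{equation}

We claim that for every $b\in(p,1]$ and every $f$ of width at most $k$,
\begin{equation}
\norm{f}_*\leq Ck^{1/p-1/b}\norm{f}_{p,b}.
\label{c5}
\end{equation}
For $b=1$ this is Lemma~\ref{lma.c1}. Suppose it holds for some $b$, and let
$p<a<b$ with $\delta<1/2$. Choose $M$ with $k\leq2^M<2k$ and write
$$
f=f_0+\sum_{m=1}^M(f_m-f_{m-1})+(f-f_M).
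$$
Number the terms by $m=0,\dots,M+1$. The $m$-th has width at most $2^{m+1}$. By
\eqref{c3} and $\norm{f}_{p,b}\leq\norm{f}_{p,a}$, its $(p,b)$-norm is at most
$C2^{-m\delta}\norm{f}_{p,a}$. Thus
$$
\norm{f}_*^p\leq C\sum_{m=0}^{M+1}2^{m(1-p/a)}\norm{f}_{p,a}^p
\leq Ck^{1-p/a}\norm{f}_{p,a}^p ,
$$
which is \eqref{c5} with $a$ in place of $b$. Finitely many such steps prove the
claim.

Finally, take $a=p$ and $b\in(p,1]$ with $\delta=1/p-1/b<1/2$. The series
$f=f_0+\sum_{m\geq1}(f_m-f_{m-1})$ converges in $\norm{\cdot}_{p,b}$, and hence
in $\norm{\cdot}_p$, because $n$ is finite. Apply \eqref{c5} to each term and
sum by \eqref{c4}. This gives $\norm{f}_*\leq C\norm{f}_p$. \qed

\section{Transference for $p<1$}\label{sec.d}

In this section $0<p<1$, $\norm{H(\alpha)}_{\fM_p}=1$, and $\nu>1/p$ is a fixed
integer. The Schur multiplier bound gives direct information about products $gh$
normalised in $H^1$. To reach the $H^p$ normalisation, we must gain a factor
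$M^{1-1/p}$ when $gh$ is localised to an arc of length $1/M$.

\subsection{The localised estimate}

\begin{lemma}\label{lma.d1}
Let $\psi\in C^\infty(\bbR)$ be supported in $[1,4]$, let $M\in\bbN$, and put
$K_{\psi,M}(z)=M^{-1}\sum_l\psi(l/M)z^l$. For any column $g$ and row $h$ of
$H^2$ functions,
$$
\norm{T_\alpha(K_{\psi,M}\,gh)}_p
\leq C\norm{\psi}_{C^\nu}M^{1-1/p}\norm{g}_2\norm{h}_2 .
$$
\end{lemma}

\begin{proof}
By density, we may assume that $g$ and $h$ are polynomials of norm one. The
sequences $u_j=\abs{\wh g(j)}$ and $v_k=\abs{\wh h(k)}$ are then unit vectors in
$\ell^2$.

\textbf{First step: from matrices to functions.}
For a matrix $B$, set
$$
Q_B(z)=\sum_{j,k}B_{jk}\frac{\wh g(j)}{u_j}\frac{\wh h(k)}{v_k}z^{j+k},
$$
omitting the terms with $u_jv_k=0$. If $B_{jk}=x_jy_k$ with unit vectors $x$ and
$y$, then $Q_B$ is the product of a column and a row with $L^2$ norms at most
one. The Schmidt expansion of $B$ and H\"older's inequality therefore give, for
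any scalar function $\Psi$,
\begin{equation}
\norm{\Psi Q_B}_p\leq\norm{\Psi}_{L^r}\norm{B}_{\Sch_p},\qquad 1/r=1/p-1.
\label{d1}
\end{equation}
Put
$$
A_l=\{u_j\alpha(j+k+l)v_k\}_{j,k},\qquad B(w)=M^{-1}\sum_l\psi(l/M)A_lw^l .
$$
With this notation, $T_\alpha(K_{\psi,M}\,gh)(z)=Q_{B(z)}(z)$.

\textbf{Second step: periodisation.}
We show that for every $\zeta\in\bbT$,
\begin{equation}
\sum_{\omega^M=1}\norm{B(\zeta\omega)}_{\Sch_p}^p\leq C\norm{\psi}_{C^\nu}^p .
\label{d2}
\end{equation}
The argument is a block form of a device from Peller's theorem for $p<1$
\cite[Chapter 6]{Pe2}. Let $b_l=M^{-1}\psi(l/M)\zeta^lA_l$, understood to be
zero unless $M<l<4M$. Consider the block matrix $\Gamma$ with entries
$$
\Gamma_{ll'}=\sum_{i\in\bbZ}b_{l+l'+iM}
=\frac1M\sum_{\omega^M=1}B(\zeta\omega)\omega^{-l-l'},\qquad 0\leq l,l'<M.
$$
Discrete Fourier transforms on both sides reduce $\Gamma$ to
$\bigoplus_\omega B(\zeta\omega)$. So the left side of \eqref{d2} equals
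$\norm{\Gamma}_{\Sch_p}^p$.

Only $i=0,1,2,3$ contribute to $\Gamma$. Expand $\psi(t)=\sum_s\psi_se(st/5)$ on
$[0,5]$; here $\sum_s\abs{\psi_s}^p\leq C\norm{\psi}_{C^\nu}^p$. The exponentials
and the powers of $\zeta$ act as diagonal unitary factors. It remains to bound
the four block matrices $\{M^{-1}A_{l+l'+iM}\}_{l,l'}$, whose scalar entries are
$$
M^{-1/2}u_j\;\alpha\bigl((j+l+iM)+(k+l')\bigr)\;M^{-1/2}v_k .
$$
Rows $(j,l)$ with the same value of $j+l$ are proportional. Merging them into one
row, whose weight is the $\ell^2$ norm of their weights, preserves the non-zero
singular values. After doing the same with the columns, we have a matrix
$\{u'_s\alpha(s+t)v'_t\}$ with unit vectors $u'$ and $v'$. Its $\Sch_p$ norm is
at most one, which proves \eqref{d2}.

\textbf{Third step: sampling.}
Fix a smooth $\eta$ supported in $(0,5)$ and equal to one on $[1,4]$. With
$\Psi(z)=(5M)^{-1}\sum_l\eta(l/M)z^l$, we have
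$B(z)=\sum_{\omega^{5M}=1}\Psi(z\overline\omega)B(\omega)$. Therefore
$$
T_\alpha(K_{\psi,M}\,gh)(z)
=\sum_{\omega^{5M}=1}\Psi(z\overline\omega)Q_{B(\omega)}(z).
$$
Poisson summation gives $\abs{\Psi(e(x))}\leq C_L(1+M\abs{x})^{-L}$ for
$\abs{x}\leq1/2$ and every $L$. Hence $\norm{\Psi}_{L^r}\leq CM^{1-1/p}$. We
conclude by using \eqref{d1} for each term and \eqref{d2} for five values of
$\zeta$.
\end{proof}

We need a version of this bound for a kernel without zeros. For real $N\geq1$,
put
$$
k_N(z)=\bigl(N(1-e^{-1/N}z)\bigr)^{-\nu}.
$$

\begin{lemma}\label{lma.d2}
For $g,h$ as above and $\zeta\in\bbT$,
$$
\norm{T_\alpha(k_N(\zeta\,\cdot)gh)}_p\leq CN^{1-1/p}\norm{g}_2\norm{h}_2 .
$$
\end{lemma}

\begin{proof}
Since $T_\alpha$ commutes with rotations, we may take $\zeta=1$. Normalise $g$
and $h$. The coefficients of $k_N$ are $N^{-\nu}P(l)e^{-l/N}$, where $P$ is a
fixed polynomial of degree $\nu-1$. Take a smooth $w$ supported in $[1,4]$ with
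$\sum_{m\in\bbZ}w(t/2^m)=1$ for $t>0$. Then
$$
k_N(z)=N^{-\nu}(1+\nu e^{-1/N}z)+\sum_{M=1,2,4,\dots}K_{\psi_M,M}(z),
$$
where $\psi_M(t)=MN^{-\nu}P(Mt)e^{-Mt/N}w(t)$. By \eqref{d1} with $\Psi=1$ and
$B=A_0,A_1$, the first term contributes at most $CN^{-\nu p}$ to the $p$-th
power of the norm. Since $\norm{\psi_M}_{C^\nu}\leq C(M/N)^\nu e^{-M/(2N)}$,
Lemma~\ref{lma.d1} bounds the contribution of the others by
$$
C\sum_{M=1,2,4,\dots}(M/N)^{\nu p}e^{-pM/(2N)}M^{p-1}\leq CN^{p-1}.
$$
The lemma follows by \eqref{b1}.
\end{proof}

\subsection{A scalar decomposition}
The next statement is a weak factorisation in the spirit of \cite{CRW}.

\begin{lemma}\label{lma.d3}
Every scalar $\varphi\in H^\infty$ is a coefficientwise convergent sum
$\varphi(z)=\sum_ik_{N_i}(\zeta_iz)\varphi_i(z)$, where $N_i\geq1$,
$\zeta_i\in\bbT$, $\varphi_i\in H^1$ and
$$
\sum_iN_i^{p-1}\norm{\varphi_i}_1^p\leq C\norm{\varphi}_p^p .
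$$
\end{lemma}

\begin{proof}
We have $\abs{\varphi(0)}\leq\norm{\varphi}_p$, and $1/k_1$ is a polynomial. So
the constant term can be split off, and we assume $\varphi(0)=0$. Let $\theta$
be a Schwartz function with $\wh\theta$ supported in $[-1/2,1/2]$ and
$\wh\theta(0)=1$. The function $\Phi(x)=\varphi(e(x))\theta(x)$ belongs to
$L^2\cap L^p$ and has positive spectrum, so it lies in $H^p$ of the half-plane.
Also $\norm{\Phi}_{L^p(\bbR)}\leq C\norm{\varphi}_p$.

Decompose $\Phi$ by Proposition~\ref{prp.b2}. The atoms satisfy
$\abs{\wh a_i(\xi)}\leq C\abs{\xi}^{1/p-1}$, so the series of Fourier transforms
converges locally uniformly. In particular,
$$
\wh\varphi(j)=\wh\Phi(j)=\sum_ic_i\wh a_i(j),\quad j\geq1.
$$

Let $a$ be one of the atoms, supported in an interval $I$ with centre $x_0$, and
let $P_+$ be the Riesz projection on $\bbR$. The moment conditions give
$(x-x_0)^{\nu+1}P_+a=P_+((x-x_0)^{\nu+1}a)$. By Plancherel's theorem and the
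Cauchy--Schwarz inequality,
\begin{equation}
\int_\bbR\Bigl(1+\frac{\abs{x-x_0}}{\abs{I}}\Bigr)^\nu\abs{P_+a(x)}\,dx
\leq C\abs{I}^{1-1/p}.
\label{d3}
\end{equation}
The periodisation of $P_+a$ is $A(z)=\sum_{j\geq1}\wh a(j)z^j$. Put
$N=\max(1,1/\abs{I})$ and $\zeta=e(-x_0)$. For all real $x$, the weight in
\eqref{d3} dominates $c/\abs{k_N(\zeta e(x))}$. Hence $A/k_N(\zeta\,\cdot)$ has
$H^1$ norm at most $CN^{1/p-1}$. Multiplying these quotients by $c_i$ gives the
functions $\varphi_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.a1}}
The first inequality is \eqref{a1}. For the second, by Section~\ref{sec.c} and
\eqref{b1}, it suffices to consider $f=gh\neq0$ with a bounded analytic column
$g$ and row $h$. Dividing by scalar outer functions, write $f=\varphi g'h'$,
where $g'$ and $h'$ are bounded and analytic, $\abs{g'}=\abs{h'}=1$ on $\bbT$,
and $\norm{\varphi}_p=\norm{f}_p$. Decompose $\varphi$ by Lemma~\ref{lma.d3}.
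Factorise each $\varphi_i$ into two $H^2$ functions of norm
$\norm{\varphi_i}_1^{1/2}$, and attach one to $g'$ and the other to $h'$. By
Lemma~\ref{lma.d2} and \eqref{b1},
$$
\norm{T_\alpha f}_p^p\leq C\sum_iN_i^{p-1}\norm{\varphi_i}_1^p
\leq C\norm{f}_p^p .
$$
This proves the theorem. \qed

\section{Counterexample for $p>1$}\label{sec.e}

\subsection{The finite version}
Theorem~\ref{thm.a3} will follow from the next statement.

\begin{proposition}\label{prp.e1}
There is an absolute constant $C_0$ with the following property. For every
$S\in\bbN$ and every even integer $R\geq C_08^S$, there is a real sequence
$\alpha$, supported in $[R/2,R^{2^{S+1}}]$, such that:
\begin{enumerate}[\rm (i)]
\item $\norm{H(\alpha)}_{\fM_p^\cb}\leq C\kappa_p^2$ for all $1<p<\infty$;
\item for each $2<r<\infty$ there is a polynomial $f$ with spectrum in the same
interval such that $\norm{f}_\infty\leq1$ and
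$\norm{T_\alpha f}_r\geq cS^{1/2-1/r}$.
\end{enumerate}
The constants $C$ and $c$ are absolute.
\end{proposition}

The function $f$ is a sum of $2^S$ almost disjointly supported pieces, one for
each leaf of a binary decision tree. The multiplier translates the pieces so
that their overlap behaves like a critical branching process. This concentrates
their $L^2$ mass on a set of measure $O(1/S)$. On the other hand, in the lower
half of a Hankel matrix the column index cannot exceed the row index. This
constraint will reduce the Schur multiplier to a bounded number of interval
matrices.

\subsection{A model on a tree}
Consider words in the letters $0,1$ of length at most $S$, including the empty
word. Those of length $S$ are \emph{leaves} and the others are \emph{vertices}.
We write $v\preceq w$ if $v$ is a prefix of $w$, and $\pi(w)$ for the set of
proper prefixes of $w$. The symbols $<$ and $\max$ refer to the lexicographic
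order, in which a word precedes its extensions. For a set $\gamma$ of vertices,
a word $w$ and a leaf $n$, define
$$
\varepsilon_w(\gamma)=(-1)^{\#\{v\in\gamma:\ v1\preceq w\}},\qquad
\mu_n(\gamma)=\varepsilon_n(\gamma)\,\1[\gamma\subset\pi(n)].
$$
With $\triangle$ denoting symmetric difference, we have
\begin{equation}
\mu_n(\rho\triangle\gamma)=\varepsilon_n(\rho)\varepsilon_n(\gamma)\,
\1[\gamma\setminus\pi(n)=\rho\setminus\pi(n)].
\label{e1}
\end{equation}

\begin{lemma}\label{lma.e2}
The matrix with rows $(n,\rho)$, columns $\gamma$ and entries
$$
\mu_n(\rho\triangle\gamma)\,\1[v<n\text{ for all }v\in\gamma]
$$
has norm at most $1+8\kappa_p$ in $\fM_p^\cb$.
\end{lemma}

\begin{proof}
In \eqref{e1}, discard the row factor $\varepsilon_n(\rho)$ and put
$\sigma=\rho\setminus\pi(n)$. The column $\gamma=\varnothing$ contributes at
most one. For the other columns put $b=\max\gamma$, and note that
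$\varepsilon_b(\gamma)$ depends only on the column. We split the entries into
two matrices.

\textbf{Entries with $b\in\pi(n)$.}
An element of $\gamma$ is now a prefix of $n$ if and only if it is a prefix of
$b$. So $\gamma\setminus\pi(n)$ equals
$\gamma^\circ:=\gamma\setminus(\pi(b)\cup\{b\})$, which depends only on the
column. This part of the matrix is
$$
\varepsilon_b(\gamma)\,\1[\gamma^\circ=\sigma]\,
\bigl(\1[b0\preceq n]-\1[b1\preceq n]\bigr).
$$
The leaves with a given prefix form an interval. Hence the last two indicators
are transposes of interval matrices, and the norm is at most $4\kappa_p$.

\textbf{Entries with $b<n$, $b\notin\pi(n)$.}
A non-zero entry has $b=\max\sigma$. So only rows with $\sigma\neq\varnothing$
and $\max\sigma<n$ occur. Fix such a row, and let $u$ be the longest common
prefix of $b=\max\sigma$ and $n$. Then $u0\preceq b$ and $u1\preceq n$. The
prefixes of $n$ longer than $u$ come after $b$. Therefore the non-zero entries
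lie exactly in the columns $\gamma=\sigma\cup\delta$ with
$\delta\subset\pi(u)\cup\{u\}$. For these columns,
$$
\varepsilon_n(\gamma)=\varepsilon_n(\delta)
=(-1)^{\1[u\in\delta]}\varepsilon_b(\delta)
=(-1)^{\1[u\in\delta]}\varepsilon_b(\sigma)\varepsilon_b(\gamma).
$$
Up to the row factor $\varepsilon_b(\sigma)$ and the column factor
$\varepsilon_b(\gamma)$, the row is thus
$$
\1_{G(\sigma,u)}-\1_{G(\sigma\cup\{u\},u)},\qquad
G(\tau,u):=\{\gamma:\gamma\setminus\pi(u)=\tau\}.
$$
In every set $G(\tau,u)$ that occurs, $u\preceq\max\tau$, and all members have
maximum $\max\tau$. Suppose $G(\tau,u)$ and $G(\tau',u')$ share a member
$\gamma$. Then $u$ and $u'$ are prefixes of $\max\gamma$, say $u\preceq u'$.
Since $\pi(u)\subset\pi(u')$, we get $G(\tau,u)\subset G(\tau',u')$.

Any two of these sets are therefore nested or disjoint. Consequently the columns
can be ordered so that all the sets are intervals. This part also has norm at
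most $4\kappa_p$.
\end{proof}

\subsection{Proof of Proposition~\ref{prp.e1}(i)}
Put $N_w=R^i$ if $w$ is the $i$-th word in the lexicographic order,
$1\leq i<2^{S+1}$. Let $\theta_v$, indexed by the vertices, be independent and
uniform on $[0,1)$. For $t\in\bbZ$ define the random set
$$
\gamma(t)=\{v:\floor{\theta_v+t/N_v}\text{ is odd}\}.
$$
We set
$$
\alpha(t)=\bbE\,\mu_n(\gamma(t))\quad
\text{if $N_n/2\leq t<2N_n$ for a leaf $n$},
$$
and $\alpha(t)=0$ otherwise. This random rounding is a form of Jodeit's
piecewise linear extension of multipliers \cite{Jo}.

If $k\leq j$ and $N_n/2\leq j+k<2N_n$, then $N_n/4\leq j<2N_n$. These intervals
are disjoint, so $j$ determines the leaf $n=n(j)$. Rows outside these intervals
vanish for $k\leq j$ and can be ignored. The matrix
$$
\Omega(j,k)=\1[k\leq j,\ N_{n(j)}/2\leq j+k<2N_{n(j)}]
$$
is an interval matrix. The fractional part of $\theta_v-j/N_v$ is uniform, so
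$\gamma(-j)\triangle\gamma(k)$ has the same distribution as $\gamma(j+k)$. Hence
\begin{equation}
\alpha(j+k)\1[k\leq j]
=\bbE\bigl[\Omega(j,k)\,\mu_{n(j)}(\gamma(-j)\triangle\gamma(k))\bigr].
\label{e2}
\end{equation}

Suppose that $\theta_v<1-2/R$ for all $v$. If $\Omega(j,k)=1$ and $v>n(j)$, then
$k/N_v<2/R$, and so $v\notin\gamma(k)$. We may therefore insert the indicator
from Lemma~\ref{lma.e2} into \eqref{e2}. On this event the matrix in brackets
has norm at most $2\kappa_p(1+8\kappa_p)$.

The complementary event has probability at most $2^{S+1}/R$. There we treat the
rows of each leaf separately, and \eqref{e1} bounds the norm by
$2^{S+1}\kappa_p$. Since $R\geq C_08^S$, the matrix \eqref{e2} has norm at most
$C\kappa_p^2$. The same argument with $k<j$, followed by transposition, handles
the rest of $H(\alpha)$. \qed

\subsection{Proof of Proposition~\ref{prp.e1}(ii)}
Let $E\subset\bbT$ be a half-circle and let $P$ be the Fej\'er mean of $\1_E$ of
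degree $D$. Then
$$
0\leq P\leq1,\qquad P(z)+P(-z)=1,\qquad\norm{P-\1_E}_2\leq CD^{-1/2}.
$$
Choose $D=C_14^S$, with $C_1$ an absolute constant, so that
$2^{S/2}S\norm{P-\1_E}_2\leq1/4$. Then choose $C_0$ so that $2^{S+2}D/R\leq1/4$.

On the torus with one coordinate $\zeta_w$ for each word, consider
$$
F(\zeta)=\sum_{n}\zeta_n\prod_{v0\preceq n}P(\zeta_v)
\prod_{v1\preceq n}P(-\zeta_v),
$$
where $n$ runs over the leaves. Summing from the leaves to the root shows that
$\abs{F}\leq1$. A monomial of $F$ has the form
$\zeta_n\prod_{v\in\pi(n)}\zeta_v^{a_v}$ with $\abs{a_v}\leq D$. We assign to it
the integer
$$
t=N_n+\sum_{v\in\pi(n)}a_vN_v\in[N_n/2,2N_n).
$$
Let $F'$ be obtained by multiplying each monomial by $\alpha(t)$. The polynomial
$f_\zeta(z)=F(\{\zeta_wz^{N_w}\})$ is bounded by one, and
$T_\alpha f_\zeta(z)=F'(\{\zeta_wz^{N_w}\})$. The mean of
$\norm{T_\alpha f_\zeta}_r^r$ over $\zeta$ equals $\norm{F'}_r^r$. So it
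suffices to bound $\norm{F'}_r$ from below.

Put $a_v=0$ for $v\notin\pi(n)$. For each vertex $v$, the number $t/N_v$ lies
within $2D/R$ of $a_v+2\bbZ$. Hence $\gamma(t)=\{v:a_v\text{ is odd}\}$ outside
an event of probability at most $2^{S+1}D/R$, and
$$
\Bigl|\alpha(t)-\prod_{v1\preceq n}(-1)^{a_v}\Bigr|\leq2^{S+2}D/R\leq1/4 .
$$
Multiplying the monomials by these signs turns each $P(-\zeta_v)$ into
$P(\zeta_v)$. By Parseval's identity and the choice of $D$, we conclude that
\begin{equation}
\norm{F'-U}_2\leq\frac12,\qquad
U(\zeta):=\sum_n\zeta_n\prod_{v\in\pi(n)}\1_E(\zeta_v).
\label{e3}
\end{equation}

The $2^S$ terms of $U$ are orthogonal, so $\norm{U}_2=1$. Further, $U$ is
supported on the set $Z$ where some leaf $n$ has $\zeta_v\in E$ for all
$v\in\pi(n)$. The measure $q_S$ of $Z$ is the survival probability of a critical
Galton--Watson process:
$$
q_0=1,\qquad q_{S+1}=\tfrac12\bigl(1-(1-q_S)^2\bigr)=q_S-\tfrac12q_S^2 .
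$$
Thus $1/q_{S+1}\geq1/q_S+1/2$, and $q_S\leq2/S$. By \eqref{e3} and H\"older's
inequality,
$$
\tfrac12\leq\norm{F'}_{L^2(Z)}\leq(2/S)^{1/2-1/r}\norm{F'}_r ,
$$
as required. \qed

\subsection{Proof of Theorem~\ref{thm.a3}}
For $i\geq1$ put $S_i=2^{12i^2}$, and define $r_i>2$ by
$\frac12-\frac1{r_i}=\frac1{4i}$. Take $\alpha_i$ and $f_i$ from
Proposition~\ref{prp.e1}, with $R_i$ growing so fast that the supporting
intervals are disjoint. Let
$$
\alpha=\sum_i2^{-i}\alpha_i,\qquad f=\sum_i2^{-i}f_i .
$$
Then $\norm{H(\alpha)}_{\fM_p^\cb}\leq C\kappa_p^2$, and $f$ is in the disc
algebra. The part of the Taylor series of $T_\alpha f$ in the $i$-th interval is
$4^{-i}T_{\alpha_i}f_i$. For fixed $r\in(2,\infty)$ and large $i$, its $L^r$
norm is at least $c\,4^{-i}2^{3i}$, which tends to infinity. By M.~Riesz's
theorem on partial sums, $T_\alpha f\notin H^r$.

In particular, $T_\alpha$ is unbounded on $H^r$ for $2<r\leq\infty$. Suppose it
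were bounded on $H^r$ for some $r<2$. Interpolation with $H^2$
\cite[Chapter XII]{Zy} would make it bounded on $H^s$ for some $s\in(1,2)$. By
duality it would be bounded on $H^{s/(s-1)}$, a contradiction. \qed

\section{A partial converse for $p>1$}

We now prove Theorem~\ref{thm.a4}. By duality, in part (i) we may assume $p>2$.
Put $q=p/2$ and normalise $\norm{H(\alpha)}_{\fM_p}=1$. Let $E_m$ denote
averaging over the $2^m$ dyadic arcs of generation $m$.

\subsection{The estimate at one scale}
The following lemma rests on a Birman--Solomyak type formula for Schatten norms;
compare \cite{BS}.

\begin{lemma}\label{lma.f1}
If $f$ is a polynomial with spectrum in $[2^m,\infty)$, then
$\norm{E_m\abs{T_\alpha f}^2}_q\leq C\norm{E_m\abs{f}^2}_q$.
\end{lemma}

\begin{proof}
Let $M=2^m$ and $X(f)=\{\wh f(j+k)\}_{j\geq0,\,0\leq k<M}$. Since
$H(\alpha)\star X(f)=X(T_\alpha f)$, it suffices to prove that
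\begin{equation}
\norm{X(f)}_{\Sch_p}^p\asymp
\sum_I\Bigl(M\int_I\abs{f}^2\Bigr)^{q},
\label{f1}
\end{equation}
where $I$ runs over the arcs of generation $m$. By the assumption on the
spectrum, $X(f)$ is the matrix of the operator
$y\mapsto f(z)\sum_ky_k\overline z^k$ from $\bbC^M$ to $H^2$.

Let $e(x_I)$ be the centre of $I$. The vectors $y_I=\{M^{-1/2}e(kx_I)\}_k$ form
an orthonormal basis, and $\norm{X(f)y_I}^2\geq cM\int_I\abs{f}^2$. As $p\geq2$,
this gives the lower bound in \eqref{f1}. For the upper bound, expand
$e(-k(x-x_I))$ in a Taylor series on each arc:
$$
X(f)=\sum_{s\geq0}\frac{(-2\pi i)^s}{s!}\,Y_s\operatorname{diag}\{(k/M)^s\},
\qquad Y_sy_I=M^{1/2}(M(x-x_I))^sf\1_I .
$$
For each $s$ the functions $Y_sy_I$ are orthogonal in $L^2(\bbT)$. Hence
$\norm{Y_s}_{\Sch_p}^p$ is at most the right side of \eqref{f1}, and we can sum
over $s$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.a4}}
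Let $S$ be the least integer with $2^{2^S}>N$. For a polynomial $f$ and
$0\leq n<2^S$, let $f_n$ be its part with spectrum in $[2^n,2^{n+1})$. Put
$u_n=T_\alpha f_n$ and $b_n=E_n\abs{u_n}^2$.

Reproducing $u_n$ by a smooth kernel at scale $2^{-n}$, we see that $\abs{u_n}$
is dominated by a constant multiple of the Hardy--Littlewood maximal function of
$b_n^{1/2}$. The Littlewood--Paley and Fefferman--Stein inequalities
\cite{Zy,St} give
\begin{equation}
\norm{T_\alpha f}_p^2\leq C\norm{f}_p^2+C\Norm{\sum_nb_n}_q .
\label{f2}
\end{equation}
Since the $b_n$ are non-negative and adapted, Garsia's lemma \cite{Ga} states
that
\begin{equation}
\Norm{\sum_nb_n}_q\leq q\Norm{\sup_mE_m\sum_{n\geq m}b_n}_q .
\label{f3}
\end{equation}

For a dyadic interval of integers $J\subset[0,2^S)$, put
$B_J=E_{\min J}\sum_{n\in J}\abs{u_n}^2$. Apply Lemma~\ref{lma.f1} to
$\sum_{n\in J}\pm f_n$ and average over the signs, using Kahane's inequality in
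$L^2$ of each arc. This yields
$$
\norm{B_J}_q\leq C\Norm{\sum_{n\in J}\abs{f_n}^2}_q .
$$
Each interval $[m,2^S)$ is a disjoint union of dyadic intervals $J$ of distinct
lengths, and for these $E_m\sum_{n\in J}b_n=E_mB_J$. So the supremum in
\eqref{f3} is at most $\sum_{s=0}^S\max_{\abs{J}=2^s}\sup_mE_mB_J$. By Doob's
inequality, its $L^q$ norm is at most
$$
C\sum_{s=0}^S\Bigl(\sum_{\abs{J}=2^s}\norm{B_J}_q^q\Bigr)^{1/q}
\leq CS\Norm{\sum_n\abs{f_n}^2}_q\leq CS\norm{f}_p^2 .
$$
Together with \eqref{f2}, this proves (i).

For (ii), take $p>r$ and interpolate between (i) and
$\norm{T_\alpha}_{H^2}\leq\norm{H(\alpha)}_{\fM_p}$. The resulting exponent of
$\log\log N$ is $(\frac12-\frac1r)/(1-\frac2p)$, which tends to
$\frac12-\frac1r$ as $p\to\infty$. Conversely, Proposition~\ref{prp.e1} with the
least admissible $R$ has $\log\log N\asymp S$. This excludes every
$\beta<\frac12-\frac1r$. \qed

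\section{Restrictions of integral kernels}\label{sec.g}

A bounded continuous function $\ba$ on $[0,\infty)$ acts on integral operators
in $L^2(0,\infty)$ by multiplying their kernels by $\ba(t+s)$. It also defines a
Fourier multiplier $T_\ba$ on the Hardy spaces of the upper half-plane. We
compute the norm of $T_\ba$ on matrix functions $F$ with
$\wh F\in C_0^\infty(0,\infty)$. Let $\alpha_\gamma(j)=\ba(\gamma j)$,
$\gamma>0$, be the restrictions of $\ba$ to lattices.

\begin{corollary}
\begin{enumerate}[\rm (i)]
\item Let $0<p<1$. The norm of $\ba(t+s)$ as a Schur multiplier of $\Sch_p$
equals $\sup_\gamma\norm{H(\alpha_\gamma)}_{\fM_p}$, and is equivalent to the
norm of $T_\ba$ on $H^p(\bbR;\Sch_p)$.
\item There is a bounded continuous $\ba$ such that $\ba(t+s)$ is a completely
bounded Schur multiplier of $\Sch_p$ for all $1<p<\infty$, while $T_\ba$ is
unbounded on $H^r(\bbR)$ for all $1<r<\infty$, $r\neq2$.
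\end{enumerate}
\end{corollary}

\begin{proof}
(i) For $p<1$ it suffices to test Schur multipliers on operators of rank one.
The $\Sch_p$ quasinorm is lower semicontinuous under Hilbert--Schmidt
convergence. Testing $\ba(t+s)$ on step functions supported in
$\bigcup_j[\gamma j,\gamma j+\varepsilon]$, rescaling these intervals and letting
$\varepsilon\to0$, we see that its norm is at least
$\norm{H(\alpha_\gamma)}_{\fM_p}$. Conversely, the multiplier
$\alpha_\gamma(\floor{t/\gamma}+\floor{s/\gamma})$ has norm at most
$\norm{H(\alpha_\gamma)}_{\fM_p}$, by the merging argument of
Lemma~\ref{lma.d1}. It converges pointwise and boundedly to $\ba(t+s)$ as
$\gamma\to0$. This proves the equality.

Next, put $f_\gamma(z)=\gamma\sum_j\wh F(\gamma j)z^j$, so that
$f_\gamma(e(\gamma x))=\sum_lF(x+l/\gamma)$. As in \cite{MP}, periodisation does
not increase the $L^p$ quasinorm. Theorem~\ref{thm.a1} gives
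$$
\int_{\abs{x}<1/(2\gamma)}
\norm{T_{\alpha_\gamma}f_\gamma(e(\gamma x))}_{\Sch_p}^p\,dx
\leq C\norm{H(\alpha_\gamma)}_{\fM_p}^p\int_\bbR\norm{F(x)}_{\Sch_p}^p\,dx .
$$
The function on the left is a Riemann sum for $T_\ba F(x)$. Fatou's lemma, as
$\gamma\to0$, bounds $T_\ba$.

For the reverse bound, take a finite matrix $X$ and a non-zero $\theta$ with
$\wh\theta\in C_0^\infty(0,1)$, and put
$F(x)=\theta(\varepsilon x)\{X_{jk}e(\gamma(j+k)x)\}$. Then
$\norm{F(y/\varepsilon)}_{\Sch_p}=\abs{\theta(y)}\norm{X}_{\Sch_p}$, while
$$
\norm{T_\ba F(y/\varepsilon)}_{\Sch_p}\to
\abs{\theta(y)}\,\norm{H(\alpha_\gamma)\star X}_{\Sch_p}
\quad\text{as }\varepsilon\to0 .
$$
Another application of Fatou's lemma completes the proof of (i).

(ii) Let $\ba$ be the piecewise linear extension of the sequence constructed for
Theorem~\ref{thm.a3}. Then
$$
\ba(t+s)=\int_0^1\alpha\bigl(\floor{t+u}+\lceil s-u\rceil\bigr)\,du ,
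$$
so this multiplier has completely bounded norm at most
$\norm{H(\alpha)}_{\fM_p^\cb}$. Since $\ba(0)=0$, the extension of $\ba$ by zero
is continuous on $\bbR$. If $T_\ba$ were bounded on $H^r(\bbR)$, this extension
would be a multiplier of $L^r(\bbR)$. By de Leeuw's restriction theorem
\cite{dL}, $T_\alpha$ would then be bounded on $H^r$, which forces $r=2$.
\end{proof}

\end{document}
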